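# Short proofs of Wu's theorems on the Kauffman–Vogel and MOY polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao Wu proved that the 2-colored sl(4) polynomial equals the so(6) Kauffman polynomial, both for plane graphs and for links. We prove this directly from the MOY state sum. The only real computation is a two-case comparison of the labellings of a square. We also give a short independent proof of Wu's extension of Jaeger's formula to graphs, without assuming Jaeger's formula for links.

## 1. Statements

Put $z=q-q^{-1}$. Pictures are taken up to isotopy of the plane. The rotation number, written rot, is additive over components and equals $+1$ on a counterclockwise circle.

### 1.1 The Kauffman–Vogel polynomial

A *diagram* is an unoriented link diagram that may also have 4-valent vertices. In a disc with ends NW, NE, SW, SE we use five pictures:

- $X$ is the crossing with over-strand SW–NE, and $\bar X$ is the other crossing;
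- $I$ consists of the arcs SW–NW and SE–NE;
- $E$ consists of the arcs NW–NE and SW–SE;
- $V$ is the vertex.

The Kauffman–Vogel polynomial $F(D)=P(D)(q,\alpha)$ of [3, 5] has the following properties.

- **(P1)** $F(X)+F(V)=qF(I)+q^{-1}F(E)$.
- **(P2)** $F(\emptyset)=1$, and adding a small circle multiplies $F$ by $d=1+(\alpha-\alpha^{-1})/z$.
- **(P3)** A positive or negative curl multiplies $F$ by $\alpha$ or $\alpha^{-1}$ respectively.
- **(P4)** $F$ is invariant under Reidemeister moves II and III.

Subtracting from (P1) its rotation by a quarter turn gives

$$F(X)-F(\bar X)=z\,\bigl(F(I)-F(E)\bigr).\tag{1}$$

**Uniqueness.** Property (P1), together with (P2)–(P4) for link diagrams, determines $F$. Indeed, (P1) removes the vertices. Then (1) lets us switch crossings modulo diagrams with fewer crossings until we reach a diagram of an unlink, which (P2)–(P4) evaluate.

The so(6) polynomial is $P_6(D)=P(D)(q,q^5)$.

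### 1.2 The MOY polynomial

A *MOY graph* $\Gamma$ is an oriented trivalent plane graph whose edges are colored by nonnegative integers. At each vertex, two edges $e_1,e_2$ merge into, or split from, an edge $e$ whose color is the sum of theirs. Looking in the direction of $e$, the edge $e_1$ is on the left.

A *state* $\varphi$ gives each edge of color $k$ a $k$-element subset of $\{1,\dots,N\}$, with $\varphi(e)=\varphi(e_1)\sqcup\varphi(e_2)$ at each vertex. The edges whose sets contain $i$ form a union $C_i$ of disjoint oriented circles. By definition [7], $\langle\Gamma\rangle_N=\sum_\varphi q^{\deg\varphi}$, where

$$\deg\varphi=\sum_{i}(2i-N-1)\operatorname{rot}C_i+\frac12\sum_{\text{vertices}}\ \sum_{k\in\varphi(e_1),\ l\in\varphi(e_2)}\operatorname{sgn}(l-k).\tag{2}$$

This is [11, Definition 2.3] with the labels renumbered.

We need two local MOY graphs. Each has four ends, colored 2 and directed upward.

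- In $W$, the two lower edges merge into an edge of color 4, which splits into the two upper edges.
- $S$ is a square. Its left and right sides point up and have colors 3 and 1. Its bottom side points left, its top side points right, and both have color 1.

For link diagrams colored 2, $\langle\ \rangle_4$ is defined by expanding each crossing, drawn with both strands upward:

$$q\langle X\rangle_4=q^{-1}\langle I\rangle_4+q\langle W\rangle_4-\langle S\rangle_4,\qquad q^{-1}\langle\bar X\rangle_4=q\langle I\rangle_4+q^{-1}\langle W\rangle_4-\langle S\rangle_4.\tag{3}$$

Here $X$ is the positive crossing. We use the basic fact that this defines a framed link invariant.

> **MOY invariance** ([7]; in this normalization, [12]). The polynomial $\langle D\rangle_4$ is invariant under moves II and III. A positive or negative curl of color 2 multiplies it by $q^{-6}$ or $q^{6}$ respectively.

A MOY graph $\Gamma$ is *mostly 2-colored* if it consists of copies of $W$ and $S$ together with edges of color 2. Replacing each $W$ by $E$ and each $S$ by $V$, and forgetting colors and orientations, gives a plane 4-valent graph $G(\Gamma)$.

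**Theorem A** (Wu [11, Theorems 3.8 and 3.10]).

1. *For every mostly 2-colored MOY graph, $\langle\Gamma\rangle_4=P_6(G(\Gamma))$.*
2. *Let $D$ be an oriented link diagram colored 2, with $m$ crossings, writhe $w$ and mirror image $\bar D$. Then*
$$(-q)^{w}\langle D\rangle_4=(-1)^mP_6(\bar D).$$

The colored sl(4) homology of $D$ has graded Euler characteristic $\langle D\rangle_4$ by [12]. So part 2 says that this homology, shifted by $-w$ in homological degree and by $w$ in quantum degree, categorifies $(-1)^mP_6(\bar D)$.

### 1.3 Jaeger's formula for graphs

In an *oriented diagram*, both strands are directed straight through every crossing and vertex. Its rotation number is that of the resulting immersed curves.

Let $R(q,a)$ be the HOMFLY-PT polynomial, extended to oriented diagrams as in [5]. It is invariant under moves II and III, and $R(\emptyset)=1$. A small circle multiplies it by $\delta=(a-a^{-1})/z$, and a positive curl multiplies it by $a$. It satisfies

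$$R(\text{vertex})+R(\text{crossing of sign }\pm)=q^{\pm1}R(\text{oriented smoothing}).\tag{4}$$

Cut an unoriented diagram $D$ into edges at its crossings and vertices. A *Jaeger state* $s$ of $D$ is chosen in two steps.

First, orient the edges so that two point in and two point out at every crossing and vertex. It is forbidden for both over-edges at a crossing to point in.

Second, smooth every crossing and vertex around which incoming and outgoing edges alternate. There are two ways to do this, with the following weights.

| | both arcs turn left | both arcs turn right |
|---|---|---|
| crossing | $-z$ | $z$ |
| vertex | $q$ | $q^{-1}$ |

The result is an oriented diagram $D_s$. Let $\operatorname{wt}(s)$ be the product of the weights.

**Theorem B** (Jaeger for links, see [4]; Wu [11, Theorem 1.1] in general). *For every diagram $D$,*

$$P(D)(q,a^2q^{-1})=\sum_s \operatorname{wt}(s)\,(q/a)^{\operatorname{rot}D_s}\,R(D_s)(q,a).$$

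Setting $a=q^N$ expresses the so(2N) polynomial in terms of sl(N) polynomials.

## 2. Previous proofs, and what is new

The theorems are known. The contribution here is their proofs.

**Theorem A.** Wu's proof uses Jaeger's formula, its extension to graphs, the composition product for colored MOY graphs, a reversal theorem and a lemma on rotation numbers. It then matches two state sums using tables of eleven local configurations.

In [11, Remark 3.1], Wu suggests checking Kauffman's skein relation instead, by tracking grading shifts in a reversal theorem for knotted MOY graphs. The details are left to the reader. One can also obtain the link statement from the isomorphism of the quantum groups of types $A_3$ and $D_3$. That route requires identifying both polynomials with quantum group invariants [7, 9] and matching normalizations.

Our proof, like Wu's suggestion, ends with skein-theoretic uniqueness. Its only input beyond the definitions is MOY invariance. It rests on two lemmas, both proved in full.

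- Lemma 1 is a formula of Robert [8], who proved it by checking the MOY skein relations. We read it off from (2).
- Lemma 2 is the state-sum form of a known symmetry of the square sl(4) web (Kim [6]; Cautis, Kamnitzer and Morrison [1]). We prove it with one involution and one short count, without web relations or quantum groups.

**Theorem B.** Wu deduces it from Jaeger's formula for links. Vaz and Wagner [10] prove Jaeger's formula through a homomorphism from the BMW algebra to a HOMFLY-PT skein algebra.

We prove the link and graph cases together, with no enumeration of states for moves II and III. Once the strands are stacked in a suitable order, each side of the move has at most one state. Using a skein relation to reduce the Reidemeister moves that must be checked is an old device. I recall it from work on composition products, such as [2], and claim no priority for it.

Sections 3 and 4 are independent.

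## 3. Proof of Theorem A

Given a state and labels $i<j$, put $C_{ij}=C_j-C_i$. It consists of the edges whose sets contain exactly one of $i,j$. These are traversed forward if they contain $j$ and backward if they contain $i$. As the graph is trivalent, $C_{ij}$ is a union of disjoint oriented circles.

**Lemma 1.** $\displaystyle\deg\varphi=\sum_{i<j}\operatorname{rot}C_{ij}$.

*Proof.* Draw the three edges at each vertex with a common directed tangent, so that every $C_i$ is smooth. The turning of $C_{ij}$ along its edges, measured in full turns, is then $\operatorname{rot}C_j-\operatorname{rot}C_i$.

In addition, $C_{ij}$ makes a half turn at each vertex where one of $i,j$ lies on $e_1$ and the other on $e_2$. At merges and splits alike, this half turn is counterclockwise if $j$ lies on $e_2$, and clockwise otherwise.

Now sum over $i<j$. The half turns give the second term of (2), and $\operatorname{rot}C_i$ gets the coefficient $(i-1)-(N-i)=2i-N-1$. ∎

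To *flip* an edge is to reverse it and replace its set by the complement. **A flip changes none of the curves $C_{ij}$.**

For the rest of this section, $N=4$. Let $G$ be an unoriented plane 4-valent graph. Replace each vertex by a small square, oriented either as the square $Q$ below or as $Q^*$, which has all four arrows reversed.

```
 NW           NE
   \         /
    o ----> o
    |       ^
    v       |
    o <---- o
   /         \
 SW           SE
```

With respect to the sides, each corner is a source or a sink. A *state* of this picture gives each side a single label in $\{1,2,3,4\}$, and gives each edge of $G$ a direction and a 2-element set, up to flip. We impose two conditions at each corner:

- The two sides have different labels. Call the set of these two labels the *corner set*.
- The edge of $G$ there carries the corner set when it is directed toward a source or away from a sink.

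The curves $C_{ij}$ are defined as before. Put

$$Z(G)=\sum_{\text{states}}q^{\sum_{i<j}\operatorname{rot}C_{ij}}.$$

**Lemma 2.** *$Z(G)$ does not depend on the choice of $Q$ or $Q^*$ at each vertex.*

*Proof.* Take a small disc around one square, and fix the state outside it, including on the four edges that enter it. This prescribes the four corner sets of $Q$, and it prescribes their complements for $Q^*$. We compare the contributions of the corresponding labellings of the sides.

*Case 1: the four corner sets are not all equal.* Then any labelling uses at least three labels. So there is a unique partition $\{1,2,3,4\}=A\sqcup B$ into pairs such that the horizontal sides have labels in $A$ and the vertical sides have labels in $B$.

Swap the two elements of $A$, and swap the two elements of $B$. This operation is an involution, and it complements every corner set. It therefore matches the labellings of $Q$ bijectively with those of $Q^*$.

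For matched labellings, the two curves $C_{ij}$ agree outside the disc. We claim that they are isotopic inside it, relative to their ends.

- If $\{i,j\}=A$, both run along the two horizontal sides. If $\{i,j\}=B$, both run along the two vertical sides.
- Otherwise $\{i,j\}$ has one element in each of $A$ and $B$. The sides labelled $i$ or $j$ cannot be all four sides, or exactly two opposite sides, since then only two labels would occur. So inside the disc each curve is empty or a single arc, and it is determined up to isotopy by its ends.

Thus matched labellings contribute equally.

*Case 2: all four corner sets of $Q$ equal $\{x,y\}$, with $x<y$.* There are two labellings. Take the one with $x$ on the horizontal sides and $y$ on the vertical sides, and add up the turning of the six curves inside the disc.

- $C_{xy}$ runs counterclockwise around the square and contributes $1$.
- Let $u\notin\{x,y\}$. The curve for $\{x,u\}$ follows the horizontal sides, makes two quarter turns, and contributes $\frac12\operatorname{sgn}(x-u)$. The curve for $\{y,u\}$ follows the vertical sides and contributes $-\frac12\operatorname{sgn}(y-u)$. The sum is $-1$ if $x<u<y$, and $0$ otherwise.
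- The sixth curve misses the disc.

The total is $2-(y-x)$. Exchanging the positions of $x$ and $y$ negates this total, and so does reversing all the arrows. Hence, for $Q$ and $Q^*$ alike, the two labellings by $\{x,y\}$ together contribute the factor

$$q^{2-(y-x)}+q^{(y-x)-2}=\begin{cases}2&\text{if }\{x,y\}=\{1,3\}\text{ or }\{2,4\},\\ q+q^{-1}&\text{otherwise.}\end{cases}$$

This is unchanged when $\{x,y\}$ is replaced by its complement. ∎

*Proof of Theorem A.* Consider a state of a mostly 2-colored graph $\Gamma$.

In each copy of $S$, flip the side of color 3. This turns $S$ into $Q$, and turns the MOY conditions at its vertices into the corner conditions.

In each copy of $W$, delete the edge of color 4, which lies on no $C_{ij}$. At either end of that edge, the two remaining edges both point in or both point out. The MOY condition says that their sets are complementary. Equivalently, after one of them is flipped they form a single directed edge carrying a single set.

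We obtain a bijection from the states of $\Gamma$ to the states defining $Z(G(\Gamma))$, and it preserves every $C_{ij}$. By Lemmas 1 and 2,

$$\langle\Gamma\rangle_4=Z(G(\Gamma)).\tag{5}$$

Extend $Z$ to all diagrams by applying the rule

$$Z(X)=qZ(I)+q^{-1}Z(E)-Z(V)$$

at every crossing. The rule is symmetric under a half turn, so it is unambiguous, and (P1) holds by construction. Rotated by a quarter turn, it reads $Z(\bar X)=q^{-1}Z(I)+qZ(E)-Z(V)$. Comparing these two expansions with (3), and using (5), we get

$$Z(\bar D)=q^{w(D)}\langle D\rangle_4\tag{6}$$

for every oriented link diagram $D$ colored 2.

Every link diagram can be oriented, so (6) and MOY invariance give (P4) for link diagrams. They also give (P3) with $\alpha=q^{-1}q^{6}=q^5$, since mirroring changes the sign of a curl. Finally, by (2), a circle contributes

$$\sum_{1\le i<j\le4}q^{2i+2j-10}=q^4+q^2+2+q^{-2}+q^{-4}=1+\frac{q^5-q^{-5}}{z},$$

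which gives (P2). By uniqueness, $Z=P_6$.

Now (5) is part 1. Since $w\equiv m\pmod 2$, equation (6) is part 2. ∎

## 4. Proof of Theorem B

Put $t=q/a$ and $\alpha=a^2/q$. Let $J(D)$ be the sum in Theorem B. We check (P1)–(P4) for $J$.

We work locally. Let $T$ be a tangle, meaning a diagram in a disc, and let $\varepsilon$ be a choice of directions at its ends. Put

$$J_\varepsilon(T)=\sum_s\operatorname{wt}(s)\,T_s,$$

summed over the Jaeger states of $T$ that induce $\varepsilon$. We regard two linear combinations of oriented tangles as equal if they give the same value of $t^{\operatorname{rot}}R$ in every completion to an oriented diagram.

States and weights are defined locally. So a linear relation among tangles that holds under every $J_\varepsilon$ remains true inside any larger tangle or diagram. We may assume that half of the ends point in, since otherwise there are no states.

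### The vertex relation

There are six choices of $\varepsilon$. In the table, each picture carries the orientation given by $\varepsilon$.

| outgoing ends | $J_\varepsilon(X)$ | $J_\varepsilon(V)$ | $J_\varepsilon(qI+q^{-1}E)$ |
|---|---|---|---|
| NW, NE or SW, SE | $X$ (positive) | $V$ | $qI$ |
| NE, SE or NW, SW | $X$ (negative) | $V$ | $q^{-1}E$ |
| NE, SW | $z(I-E)$ | $q^{-1}I+qE$ | $qI+q^{-1}E$ |
| NW, SE | $0$ | $qI+q^{-1}E$ | $qI+q^{-1}E$ |

In each row the two middle entries add up to the last. In the first two rows this is (4), because the oriented smoothing preserves the rotation number. So (P1), and with it (1), holds locally.

### Circles and curls

The two orientations of a circle contribute $(t+t^{-1})\delta=d$. This is (P2).

Form a positive curl by joining the ends NE and SE of $X$. If SW is the incoming end, there is one state. It has a clockwise curl, so it gives the factor $t^{-1}a=\alpha$.

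If NW is the incoming end, there are three states: a counterclockwise curl, an arc with a clockwise circle, and a plain arc. They give

$$ta+z\,t^{-1}\delta-z=q+(\alpha-q^{-1})-z=\alpha.$$

By (1), a negative curl gives $\alpha-z(d-1)=\alpha^{-1}$. This is (P3).

### Moves II and III

Let $T$ and $T'$ be the two sides of a move. They consist of two or three arcs, with the same ends, stacked in the same order of height. Fix $\varepsilon$. The equality $J_\varepsilon(T)=J_\varepsilon(T')$ follows from two claims.

**Claim 1.** *The equality holds for some height order.*

In any state, follow the top arc from an incoming end. At each crossing we arrive along an over-edge pointing in, so the other over-edge must point out. The under-strand is then also directed straight through. Thus the top arc is coherently oriented, and all its crossings are ordinary oriented crossings.

If some arc has two incoming ends, put that arc on top. Then neither $T$ nor $T'$ has a state, and both sides vanish.

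Otherwise every arc has one incoming and one outgoing end. Take any height order, and apply the argument above to the arcs in turn from the top down. It shows that $T$ and $T'$ each have exactly one state, of weight 1. These two states differ by an oriented Reidemeister move, which preserves both $R$ and rot.

**Claim 2.** *The difference $J_\varepsilon(T)-J_\varepsilon(T')$ does not depend on the height order.*

For move II, $T'=I$, and the two orders give $T=X\bar X$ and $T=\bar XX$, where products denote vertical stacking. By (1),

$$J_\varepsilon(X\bar X-\bar XX)=z\,J_\varepsilon(XE-EX).$$

This vanishes, because both $XE$ and $EX$ are $E$ with a negative curl. Together with Claim 1, this proves invariance under move II.

For move III, it suffices to exchange two arcs of adjacent heights. This switches their crossing in both $T$ and $T'$. By (1), the difference changes by

$$\pm z\,\bigl(J_\varepsilon(T_I-T'_I)-J_\varepsilon(T_E-T'_E)\bigr),$$

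where the subscripts denote the two smoothings of that crossing. The third arc lies above both of the other arcs or below both. So for one smoothing the two tangles are isotopic in the plane, and for the other they differ by two moves of type II. The change is therefore zero.

This proves (P4). By uniqueness, $J(D)=P(D)(q,a^2q^{-1})$. ∎

## 5. A by-product: reversal along a circuit

Lemma 1 also gives Wu's reversal theorems for MOY graphs [11, Theorems 2.5 and 2.11]. The polynomial statement is implicit in Robert's setup [8].

**Corollary.** *Let $\Delta$ be a directed simple circuit in a MOY graph $\Gamma$, with colors at most $N$. Form $\Gamma'$ by reversing $\Delta$ and replacing each color $k$ on it by $N-k$. Then $\langle\Gamma\rangle_N=\langle\Gamma'\rangle_N$. Moreover, the graded matrix factorizations that [12] assigns to $\Gamma$ and $\Gamma'$ are homotopy equivalent, up to a shift of the $\mathbb Z/2$-grading.*

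*Proof.* The vertex conditions on a state say exactly that each oriented chain $C_i$ is a cycle. Flipping all edges of $\Delta$ replaces $C_i$ by $C_i-\Delta$. So it is a bijection between the states of $\Gamma$ and those of $\Gamma'$, and it preserves every $C_{ij}$. Lemma 1 gives the first statement.

The matrix factorization of a closed graph is a $\mathbb Z/2$-graded complex of graded $\mathbb C$-vector spaces, so it is homotopy equivalent to its homology. By [12, Theorem 14.7], this homology lies in a single $\mathbb Z/2$-degree and has graded dimension $\langle\Gamma\rangle_N$. The second statement therefore follows from the first. ∎

Wu also proves a reversal theorem for link homology [11, Theorem 2.12]. That separate result is neither used nor reproved here.
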